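\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Relatively extra-large Artin groups via Euler's formula]{The $K(\pi,1)$ conjecture for relatively extra-large Artin groups via Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldman proved that an Artin group which is extra-large relative to a family of parabolic subgroups satisfies the $K(\pi,1)$ conjecture exactly when every member of the family does. We give a short proof of her theorem, under a slightly weaker hypothesis. We collapse the universal cover of the Salvetti complex to a $2$-complex, and show that this $2$-complex is aspherical by one application of Euler's formula.
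\end{abstract}

\maketitle

Fix a finite simplicial graph $\Gamma$ with vertex set $S$, in which each edge $e=\{s,t\}$ carries an integer $m_e\geq 2$. These data determine the Artin group
\[
  A=A_\Gamma=\langle\, S \mid \underbrace{sts\cdots}_{m_e}=\underbrace{tst\cdots}_{m_e}\ \text{ for each edge } e=\{s,t\}\,\rangle ,
\]
and adding the relations $s^2=1$ gives the Coxeter group $W$. For $T\subseteq S$ we write $A_T$ and $W_T$ for the groups defined by the full subgraph on $T$, and we call $T$ \emph{spherical} when $W_T$ is finite.

The complement of the complexified reflection arrangement of $W$ has an orbit space $N(W)$ with fundamental group $A$. The $K(\pi,1)$ conjecture asserts that $N(W)$ is aspherical; see \cite{Paris} for a survey. It has been proved for
\begin{enumerate}
  \item groups of spherical type \cite{Deligne},
  \item $2$-dimensional groups and groups of type FC \cite{CD},
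  \item groups of affine type \cite{PS}, and
  \item $3$-dimensional groups \cite{HP},
\end{enumerate}
among others. A recent preprint of OpenAI \cite{OpenAI} announces the conjecture in general, by a much longer argument based on categorical actions of Artin groups. We make no use of it.

Our subject is a combination theorem. Partition $S$ into non-empty sets $S_1,\dots,S_n$, and let $\Gamma_i$ be the full subgraph on $S_i$. Call an edge of $\Gamma$ a \emph{cross edge} if its ends lie in different parts. Extending work of Juh\'asz \cite{Juhasz}, Goldman \cite{Goldman} calls $A$ \emph{$\{\Gamma_i\}$-relatively extra-large} when all cross edges have label at least $4$. She proves that $A$ then satisfies the $K(\pi,1)$ conjecture if and only if every $A_{\Gamma_i}$ does. The full form of her theorem assumes only the following.
\begin{enumerate}
  \item[(REL$'$)] A cross edge which meets another cross edge has label at least $4$.
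\end{enumerate}
Our argument needs a little less.
\begin{enumerate}
  \item[(REL$''$)] If $e$ and $f$ are distinct cross edges with a common vertex, then
  \[ \frac1{m_e}+\frac1{m_f}\leq\frac12 . \]
\end{enumerate}
Clearly (REL$'$) implies (REL$''$). The converse fails, since (REL$''$) allows a cross edge labeled $3$ to meet cross edges labeled $6$ or more.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Assume \textnormal{(REL$''$)}; for instance, assume \textnormal{(REL$'$)}. Then the $K(\pi,1)$ conjecture holds for $A_\Gamma$ if and only if it holds for all of $A_{\Gamma_1},\dots,A_{\Gamma_n}$.
\end{restatable}

The proof in \cite{Goldman} builds a complex from four kinds of cosets and shows that it is simply connected using complexes of groups. It then chooses a piecewise Euclidean metric and checks the $\mathrm{CAT}(0)$ link condition at each kind of vertex. Finally, it compares this complex with a larger one to which a theorem of Godelle and Paris \cite{GP} applies. The converse implication comes from a second result in \cite{GP}.

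We avoid the metric, the complexes of groups and the results of \cite{GP}. The first observation is that, by induction, it is enough to treat $n=2$. For two parts there is a smaller complex, namely a bipartite graph of cosets with some subgraphs coned off, which we define in Section~\ref{sec:complex}. In Section~\ref{sec:diagrams} we see that a reduced spherical diagram over this complex would be tiled by quadrilaterals whose corners have degrees at least $(4,4,4,4)$ or $(2,4,2m_e,2m_f)$, and that Euler's formula forbids this. In Section~\ref{sec:kpi1} we obtain the same complex, up to homotopy, by collapsing the universal cover of the Salvetti complex. This gives simple connectivity and both implications of Theorem~\ref{thm:main} at once.

Several ideas are borrowed. From \cite{Goldman} we take the plan of using a $2$-complex in which the cosets of the $A_{\Gamma_i}$ are vertices, and of controlling short relations by the classical theorems of van der Lek and of Appel and Schupp. Diagram arguments that treat all relations in a two-generator subgroup alike go back to \cite{AS} and \cite{Pride}. Diagrams relative to a subgroup appear in \cite{BP}, and are the tool Juh\'asz uses in \cite{Juhasz}. Distributing Euler's formula over the faces of a map is a device of Lebesgue \cite{Lebesgue}. The paper \cite{Goldman} also contains a theorem on acylindrical hyperbolicity, which we do not revisit.

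\section{The coset complex}\label{sec:complex}

We begin with the two facts about Artin groups that we need. Note also that every $s\in S$ has infinite order, because sending all generators to $1$ defines a homomorphism $A\to\mathbb Z$.

\begin{thm}[{van der Lek \cite[Ch.~II, Theorem 4.13]{vdL}}]\label{thm:vdl}
For $T\subseteq S$, the natural map $A_T\to A$ is injective. For $T,U\subseteq S$, we have $A_T\cap A_U=A_{T\cap U}$.
\end{thm}

\begin{thm}[{Appel--Schupp \cite[Lemma 6]{AS}; see also \cite{McCammond}}]\label{thm:as}
Let $e=\{s,t\}$ be an edge of $\Gamma$. If $s^{k_1}t^{k_2}\cdots s^{k_{d-1}}t^{k_d}=1$ in $A_e$, where $d>0$ and all $k_j\neq0$, then $d\geq 2m_e$.
\end{thm}

\subsection{Definition of the complex}

Until the final paragraph of the paper, we assume that there are just two parts, $S=P\sqcup Q$, and that they satisfy (REL$''$). The ends of a cross edge $e$ are denoted by $p(e)\in P$ and $q(e)\in Q$.

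\begin{defn}
Let $G$ be the graph with vertex set $A/A_P\sqcup A/A_Q$ which has, for each $g\in A$, one edge $g$ joining $gA_P$ to $gA_Q$. For each cross edge $e$ and each coset $B\in A/A_e$, let $G_B$ be the subgraph formed by the edges $g\in B$. The complex $K$ is obtained from $G$ by attaching a cone on each $G_B$.
\end{defn}

Thus $K$ has one triangle $(g,e)$ for each $g\in A$ and each cross edge $e$. We say that this triangle has \emph{type} $e$. Its vertices are the \emph{$P$-vertex} $gA_P$, the \emph{$Q$-vertex} $gA_Q$, and the cone point $gA_e$, which we call the \emph{apex}. Its edges are the \emph{base} $g$, and the \emph{$P$-side} and \emph{$Q$-side}, which join the apex to $gA_P$ and $gA_Q$ respectively.

\begin{lemma}\label{lem:adjacent}
Let $(g,e)$ and $(h,f)$ be distinct triangles of $K$.
\begin{enumerate}
  \item If they share their base, then $g=h$ and $e\neq f$.
  \item If they share their $P$-side, then $e=f$ and $g^{-1}h$ is a non-zero power of $p(e)$. The same holds with $Q$ and $q(e)$ in place of $P$ and $p(e)$.
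\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. In (2) the triangles lie in the same cone, so $e=f$ and $g\neq h$. By Theorem~\ref{thm:vdl}, $g^{-1}h\in A_e\cap A_P=\langle p(e)\rangle$.
\end{proof}

\section{Spherical diagrams}\label{sec:diagrams}

In this section we prove the following.

\begin{prop}\label{prop:pi2}
We have $\pi_2(K)=0$.
\end{prop}

A \emph{spherical diagram} over $K$ is a cell structure on the $2$-sphere together with a combinatorial map to $K$, so that each face is mapped homeomorphically onto a triangle. Each edge of a diagram borders two distinct faces, since the three edges of a triangle of $K$ are distinct. The diagram is \emph{reduced} if two faces with a common edge never have the same image. We use the standard fact that diagrammatically reducible $2$-complexes are aspherical. For $K$ it reads as follows.

\begin{thm}[\cite{Sieradski,Gersten}]\label{thm:dr}
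If there is no reduced spherical diagram over $K$, then $\pi_2(K)=0$.
\end{thm}

Suppose, then, that we are given a reduced spherical diagram. We name its cells after their images in $K$, so that Lemma~\ref{lem:adjacent} applies to any two adjacent faces. Each face has exactly one base. Erasing the bases therefore merges the faces in pairs and leaves a tiling of the sphere by quadrilaterals, which we call \emph{kites}. A kite consists of faces $(g,e)$ and $(g,f)$ with $e\neq f$; see Figure~\ref{fig:kite}. Let $d(v)$ be the number of kite corners at a vertex $v$. We bound $d(v)$ from below by walking once around $v$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \coordinate (P) at (-2.2,0);
  \coordinate (Q) at (2.2,0);
  \coordinate (E) at (0,1.3);
  \coordinate (F) at (0,-1.3);
  \draw (P) -- (E) -- (Q) -- (F) -- cycle;
  \draw[dashed] (P) -- (Q);
  \foreach \x in {P,Q,E,F} \fill (\x) circle (0.05);
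  \node[left]  at (P) {$gA_P$};
  \node[right] at (Q) {$gA_Q$};
  \node[above] at (E) {$gA_e$};
  \node[below] at (F) {$gA_f$};
  \node at (0,0.5)  {$(g,e)$};
  \node at (0,-0.5) {$(g,f)$};
\end{tikzpicture}
\caption{A kite of types $e$ and $f$. The erased base is dashed.}\label{fig:kite}
\end{figure}

\subsection{Case 1: an apex}

Let $v$ be the apex of a face of type $e$, and let $(g_1,e),\dots,(g_d,e)$ be the faces around $v$ in cyclic order, where $d=d(v)$. Consecutive faces meet alternately along $P$-sides and $Q$-sides. By Lemma~\ref{lem:adjacent}, the elements $g_j^{-1}g_{j+1}$ (indices modulo $d$) are alternately non-zero powers of $p(e)$ and of $q(e)$. Their product is $1$, so Theorem~\ref{thm:as} gives
\begin{equation}\label{eq:apex}
  d(v)\geq 2m_e\geq 4 .
\end{equation}

\subsection{Case 2: a \texorpdfstring{$P$}{P}-vertex or a \texorpdfstring{$Q$}{Q}-vertex}

Let $v$ be a $P$-vertex, and let $g_1,\dots,g_d$ be the bases of the kites around $v$ in cyclic order, where $d=d(v)$. The $j$th kite meets the next one along a $P$-side, which lies between two faces of the same type $e_j$. Multiplying the elements $g_j^{-1}g_{j+1}$ as before, we obtain
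\[
  p(e_1)^{k_1}\cdots p(e_d)^{k_d}=1, \qquad\text{with all } k_j\neq 0 .
\]
No generator $s$ occurs exactly once in the list $p(e_1),\dots,p(e_d)$. Otherwise a non-zero power of $s$ would lie in $A_{\{s\}}\cap A_{S\setminus\{s\}}$, which is trivial by Theorem~\ref{thm:vdl}. So the list has length at least $2$, and length at least $4$ if it contains two different generators. The $j$th kite has types $e_{j-1}$ and $e_j$. Hence, if $v$ is the $P$-vertex of a kite of types $e$ and $f$, then
\begin{equation}\label{eq:side}
  d(v)\geq 2, \qquad\text{and}\qquad d(v)\geq 4 \ \text{ if } p(e)\neq p(f).
\end{equation}
The same holds for $Q$-vertices, with $q$ in place of $p$.

\subsection{The count}

\begin{proof}[Proof of Proposition~\ref{prop:pi2}]
Define the \emph{weight} of a kite to be the sum of $1/d(v)$ over its four corners. The total weight of all kites is the number of vertices. If there are $N$ kites, then the tiling has $2N$ edges, so by Euler's formula it has $N+2$ vertices. Some kite therefore has weight greater than $1$. Let $e\neq f$ be its types.

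If $e$ and $f$ are disjoint, then \eqref{eq:apex} and \eqref{eq:side} give $d(v)\geq4$ at all four corners, and the weight is at most $1$. If they meet, then we still have $p(e)\neq p(f)$ or $q(e)\neq q(f)$. So by \eqref{eq:apex}, \eqref{eq:side} and (REL$''$), the weight is at most
\[
  \frac12+\frac14+\frac1{2m_e}+\frac1{2m_f}\leq 1 .
\]
Both cases are contradictory. Thus no reduced spherical diagram exists, and Theorem~\ref{thm:dr} applies.
\end{proof}

\section{The \texorpdfstring{$K(\pi,1)$}{K(pi,1)} conjecture}\label{sec:kpi1}

We work with the usual cellular model of $N(W)$, the Salvetti complex.

\begin{thm}[{\cite{Salvetti,CDfinite}; see also \cite[Section 3]{Paris}}]\label{thm:salvetti}
The space $N(W)$ is homotopy equivalent to a CW complex $X_S$ having one $|T|$-cell for each spherical $T\subseteq S$. The $2$-skeleton of $X_S$ is the presentation complex of $A$. For $U\subseteq S$, the cells with $T\subseteq U$ form a subcomplex, which is the corresponding complex $X_U$ for $A_U$.
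\end{thm}

For an edge $e$, the complex $X_e$ is aspherical. Indeed, $N(W_e)$ is covered by the complement of $m_e$ lines through the origin of $\mathbb C^2$, and this complement is homeomorphic to $\mathbb C^*\times(\mathbb C\setminus\{m_e-1\text{ points}\})$.

\begin{lemma}\label{lem:cells}
The complex $X_S$ is the union of $X_P\vee X_Q$ and one $2$-cell for each cross edge.
\end{lemma}

\begin{proof}
Let $T$ be a spherical set meeting both $P$ and $Q$. Any two elements of $T$ are adjacent. If $|T|\geq3$, then $T$ contains a triangle two of whose edges are cross edges. By (REL$''$), the reciprocals of the three labels of this triangle sum to at most $\frac12+\frac12=1$. The triangle therefore defines an infinite Coxeter group, which is impossible. So $T$ is a cross edge.
\end{proof}

We now pull the wedge apart. Join the vertex of $X_P$ to the vertex of $X_Q$ by an arc $I$. For each cross edge $e$, attach a $2$-cell along the Artin relator of $e$, running across $I$ between consecutive letters. Call the result $X$. Let $Y_e\subseteq X$ be the union of $I$, the circles $p(e)$ and $q(e)$, and the $2$-cell of $e$. Shrinking $I$ to a point gives homotopy equivalences $X\to X_S$ and $Y_e\to X_e$.

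Let $\widetilde X$ be the universal cover of $X$, and let $C\subseteq\widetilde X$ be the preimage of $X_P\sqcup X_Q$. By Theorem~\ref{thm:vdl}, the components of $C$ are copies of the universal covers $\widetilde X_P$ and $\widetilde X_Q$. Let $Z$ be the $2$-complex obtained from $\widetilde X$ by shrinking each component of $C$ to its own point.

\begin{lemma}\label{lem:collapse}
The complex $Z$ is simply connected and homotopy equivalent to $K$.
\end{lemma}

\begin{proof}
Since the components of $C$ are connected, every edge loop in $Z$ is, up to pauses at vertices, the image of a loop in $\widetilde X$. Hence $Z$ is simply connected.

Fix a lift $\tilde I$ of $I$. The components of $C$ correspond to the cosets in $A/A_P\sqcup A/A_Q$, and the arc $g\tilde I$ joins the components $gA_P$ and $gA_Q$. So the $1$-skeleton of $Z$ is $G$.

Let $e$ be a cross edge. The preimage of $Y_e$ has one component $\widetilde Y_B$ for each $B\in A/A_e$, and this component contains the arcs $g\tilde I$ with $g\in B$. By Theorem~\ref{thm:vdl}, $\widetilde Y_B$ is a universal cover of $Y_e$, so it is contractible. It meets $C$ in disjoint lines, one for each left coset of $\langle p(e)\rangle$ or $\langle q(e)\rangle$ contained in $B$. These lines lie in distinct components of $C$, because $A_e\cap A_P=\langle p(e)\rangle$ and $A_e\cap A_Q=\langle q(e)\rangle$. The image $Z_B$ of $\widetilde Y_B$ in $Z$ is thus obtained by shrinking each line to its own point. Therefore $Z_B$ is contractible, and its $1$-skeleton is $G_B$.

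Every $2$-cell of $Z$ lies in exactly one $Z_B$. So $Z$ is obtained from $G$ by attaching each $Z_B$ along $G_B$, just as $K$ is obtained by attaching the cones. Any two contractible CW complexes containing $G_B$ as a subcomplex are homotopy equivalent rel $G_B$: extend the identity of $G_B$ to a map between them and apply \cite[Proposition 0.19]{Hatcher}. Hence $Z\simeq K$.
\end{proof}

We can now prove the theorem stated in the introduction.

\mainthm*

\begin{proof}
First let $n=2$, with the notation above. By Lemma~\ref{lem:collapse} and Proposition~\ref{prop:pi2}, $Z$ is a simply connected $2$-complex with $\pi_2(Z)=0$, so it is contractible. The pairs $(\widetilde X,C)$ and $(Z,Z^{(0)})$ have the same cellular chain complex, so $H_k(\widetilde X,C)=0$ for $k\geq2$. The long exact sequence of the pair gives
\[
  H_k(\widetilde X)\cong H_k(C)\cong\bigoplus_{A/A_P}H_k(\widetilde X_P)\ \oplus\ \bigoplus_{A/A_Q}H_k(\widetilde X_Q)
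  \qquad (k\geq2).
\]
A simply connected CW complex is contractible exactly when its homology vanishes in degrees $k\geq 2$. So $\widetilde X$ is contractible if and only if both $\widetilde X_P$ and $\widetilde X_Q$ are. By Theorem~\ref{thm:salvetti}, this is the claim for $n=2$.

For general $n$ we use induction, the case $n=1$ being trivial. Put $P=S_1$ and $Q=S_2\cup\dots\cup S_n$. The cross edges of the partition $\{P,Q\}$ of $S$, and those of the partition $\{S_2,\dots,S_n\}$ of $Q$, are all cross edges of the original partition. Both new partitions therefore satisfy (REL$''$). By the case of two parts, the conjecture holds for $A_\Gamma$ if and only if it holds for $A_{\Gamma_1}$ and $A_Q$. By induction, it holds for $A_Q$ if and only if it holds for $A_{\Gamma_2},\dots,A_{\Gamma_n}$.
\end{proof}

\begin{thebibliography}{McC10}

\bibitem[AS83]{AS}
K.~I. Appel and P.~E. Schupp, \emph{Artin groups and infinite Coxeter groups}, Invent. Math. \textbf{72} (1983), 201--220.

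\bibitem[BP92]{BP}
W.~A. Bogley and S.~J. Pride, \emph{Aspherical relative presentations}, Proc. Edinburgh Math. Soc. \textbf{35} (1992), 1--39.

\bibitem[CD95a]{CD}
R.~Charney and M.~W. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995), 597--627.

\bibitem[CD95b]{CDfinite}
R.~Charney and M.~W. Davis, \emph{Finite $K(\pi,1)$s for Artin groups}, Prospects in topology, Ann. of Math. Stud. \textbf{138}, Princeton Univ. Press, 1995, 110--124.

\bibitem[Del72]{Deligne}
P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[Ger87]{Gersten}
S.~M. Gersten, \emph{Reducible diagrams and equations over groups}, Essays in group theory, Math. Sci. Res. Inst. Publ. \textbf{8}, Springer, 1987, 15--73.

\bibitem[GP12]{GP}
E.~Godelle and L.~Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. \textbf{272} (2012), 1339--1364.

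\bibitem[Gol24]{Goldman}
K.~M. Goldman, \emph{The $K(\pi,1)$ conjecture and acylindrical hyperbolicity for relatively extra-large Artin groups}, Algebr. Geom. Topol. \textbf{24} (2024), 1487--1504; arXiv:2211.16391.

\bibitem[Hat02]{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.

\bibitem[HP25]{HP}
J.~Huang and P.~Przytycki, \emph{353-combinatorial curvature and the $3$-dimensional $K(\pi,1)$ conjecture}, arXiv:2509.06914.

\bibitem[Juh18]{Juhasz}
A.~Juh\'asz, \emph{Relatively extra-large Artin groups}, Groups Geom. Dyn. \textbf{12} (2018), 1343--1370.

\bibitem[Leb40]{Lebesgue}
H.~Lebesgue, \emph{Quelques cons\'equences simples de la formule d'Euler}, J. Math. Pures Appl. \textbf{19} (1940), 27--43.

\bibitem[McC10]{McCammond}
J.~McCammond, \emph{Combinatorial descriptions of multi-vertex $2$-complexes}, Illinois J. Math. \textbf{54} (2010), 137--154.

\bibitem[Ope26]{OpenAI}
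OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[PS21]{PS}
G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. \textbf{224} (2021), 487--572.

\bibitem[Par14]{Paris}
L.~Paris, \emph{$K(\pi,1)$ conjecture for Artin groups}, Ann. Fac. Sci. Toulouse Math. \textbf{23} (2014), 361--415.

\bibitem[Pri87]{Pride}
S.~J. Pride, \emph{Groups with presentations in which each defining relator involves exactly two generators}, J. London Math. Soc. \textbf{36} (1987), 245--256.

\bibitem[Sal94]{Salvetti}
M.~Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett. \textbf{1} (1994), 565--577.

\bibitem[Sie83]{Sieradski}
A.~J. Sieradski, \emph{A coloring test for asphericity}, Quart. J. Math. Oxford \textbf{34} (1983), 97--106.

\bibitem[vdL83]{vdL}
H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Katholieke Universiteit Nijmegen, 1983.

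\end{thebibliography}

\end{document}
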